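# Which maps between Higson coronas come from coarse maps?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mine and Yamashita proved that every continuous map between the $C_0$ Higson coronas of totally bounded locally compact metric spaces is induced by a coarse map. We remove total boundedness. Under the Open Colouring Axiom we characterize the induced maps for all separable locally compact metric spaces, and deduce that the corona is a complete coarse invariant. This last statement fails under the Continuum Hypothesis, so an extra axiom is unavoidable. The same proof handles the bounded coarse structure on all proper metric spaces. This removes both Martin's Axiom and uniform local finiteness from Vignati's rigidity theorem. We also extend the Mine–Yamashita theorem in ZFC.

## 1. Introduction

A *space* in this paper is a noncompact metric space of one of two types:

* **$C_0$ type:** separable and locally compact. A set $E\subset X\times X$ is controlled if for each $\varepsilon>0$ there is a compact $K$ with $d<\varepsilon$ on $E\setminus(K\times K)$.
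* **Bounded type:** proper. A set $E$ is controlled if $d$ is bounded on $E$.

In both cases a subset is called *bounded* if it is relatively compact. We write $\nu X$ for the Higson corona [Ro]. In the $C_0$ type this is the remainder of the Smirnov compactification [MY], and it contains the Cauchy boundary $\partial X=\overline X\setminus X$, where $\overline X$ is the completion.

For $S\subset X$, let $\nu S$ be the set of points of $\nu X$ in the closure of $S$. A continuous map $h:\nu X\to\nu Y$ is *induced* if $h=\nu f$ for a coarse map $f:X\to Y$.

Todorcevic's Open Colouring Axiom (OCA) says that every open graph on a separable metrizable space either has an uncountable clique or is a countable union of independent sets. It is consistent relative to ZFC. It implies that any $\aleph_1$ functions $\mathbb N\to\mathbb N$ are eventually dominated by a single function [To].

### Previous results

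1. Mine and Yamashita [MY, Theorem 4.5], extending [CDKM], proved that $\nu$ is an equivalence from totally bounded locally compact metric spaces with the $C_0$ structure to compact metrizable spaces. See also [MD]. The substance is that every continuous map of coronas is induced, uniquely up to closeness.
2. Vignati [Vi] proved, from OCA and $\mathrm{MA}_{\aleph_1}$, that *uniformly locally finite* spaces of bounded type with homeomorphic coronas are coarsely equivalent. He also obtained a structure theorem for continuous injections between such coronas. Under the Continuum Hypothesis (CH), rigidity fails for the bounded type [Pr].
3. De Bondt, Farah and Vignati [DFV, Theorem 1] described the continuous self-maps of $\beta\mathbb N\setminus\mathbb N$ using OCA alone. In the $C_0$ setting this is the case of uniformly discrete spaces.

### New results

**Theorem A (OCA).** *Let $X$ and $Y$ be spaces, each of either type. A continuous map $h:\nu X\to\nu Y$ is induced if and only if*

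$$\text{for every nonempty open }U\subset\nu X\text{ there is an unbounded }S\subset Y\text{ with }\nu S\subset h(U).\tag{$*$}$$

*The inducing map is unique up to closeness.*

If $Y$ is totally bounded, each point of $\nu Y$ is $\nu S$ for a Cauchy sequence $S$, so $(*)$ is automatic. In that case our proof does not use OCA. Thus it recovers the lifting theorem of Mine and Yamashita.

**Corollary B (OCA).** *Every continuous open map $\nu X\to\nu Y$ is induced, and every homeomorphism is induced by a coarse equivalence. In particular:*

1. *separable locally compact metric spaces are $C_0$ coarsely equivalent if and only if their Smirnov remainders are homeomorphic;*
2. *proper metric spaces are coarsely equivalent if and only if their Higson coronas are homeomorphic.*

**Theorem C (ZFC).** *Let $Y$ be of $C_0$ type.*

1. *For any given space $X$, all continuous maps $\nu X\to\nu Y$ are induced if and only if $Y$ is totally bounded.*
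2. *If $X$ is of $C_0$ type, $h:\nu X\to \nu Y$ is continuous and $h^{-1}(\partial Y)$ is dense, then $h$ is induced.*
3. *If $X$ is of $C_0$ type and $d(\cdot,\partial Y)$ vanishes at infinity on $Y$, then every homeomorphism $\nu X\to\nu Y$ is induced by a coarse equivalence.*

Part (3) applies, for example, to $\{(s,t)\in\mathbb R^2:0<t\le 1/(1+|s|)\}$, which is not totally bounded.

**Theorem D (CH).** *There are $2^{\aleph_0}$ proper metric spaces with homeomorphic Smirnov remainders, no two of which are $C_0$ coarsely equivalent.*

Hence the statement of Corollary B(1) is independent of ZFC.

### Method

A space of $C_0$ type need not decompose into well-separated compact blocks, as the spaces in [Vi] do. We work instead with all separated subsets of $Y$ at once. Sections 3 and 4 adapt tools from [Ve, Fa1, Mo, DFV] to this family and produce an approximate preimage for each unit ball. Section 5 turns these preimages into an approximate lift of $h$, with no hypothesis of local finiteness or finite dimension. Section 6 makes the lift exact.

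## 2. Preliminaries

"Almost all" means all but finitely many, and $=^*,\subset^*,\le^*$ have the corresponding meanings. Limits over a countable set are taken along the cofinite filter.

**Discretization.** Every space contains a coarsely equivalent closed subspace that meets each compact set in a finite set. In the bounded type, take a maximal $1$-separated subset. In the $C_0$ type, exhaust $X$ by compact sets $K_n\subset\operatorname{int}K_{n+1}$, with $K_0=\emptyset$, and take the union of finite $1/n$-nets in the sets $K_n\setminus K_{n-1}$. This preserves the corona, the family of sets $\nu S$ and, in the $C_0$ type, the Cauchy boundary and total boundedness.

So, until Section 8, **all spaces are countable and discrete, and bounded means finite.**

Let $H(X)$ be the algebra of Higson functions, that is, bounded real functions $b$ such that $b(x)-b(x')\to0$ along each controlled set. We identify them with their continuous extensions to $X\cup\nu X$. Then $C(\nu X)=H(X)/c_0(X)$. In the $C_0$ type, $H(X)$ consists of the bounded uniformly continuous functions [MY, Proposition 3.1], so bounded Lipschitz functions are uniformly dense in it.

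If $p\in\nu X$ and $b(p)>t$, then $p\in\nu\{x:b(x)>t\}$. By Urysohn's lemma, every nonempty open subset of $\nu X$ contains $\nu S$ for an infinite $S$.

We use the following classical fact [MY, Lemma 3.7].

**(E)** If $\rho(y_n,y_n')\ge r$ for all $n$ in a metric space, then there is an infinite $I$ with $\rho(y_m,y'_n)\ge r/3$ for all $m,n\in I$.

**Lemma 2.1.**

1. *If $b(x)-b(x')\to0$ along $E\subset X\times X$ for all $b\in H(X)$, then $E$ is controlled.*
2. *If $G\subset X$ and $\nu G=\nu X$, there is a finite-to-one map $X\to G$ close to the identity.*

*Proof.* In the $C_0$ type, (1) follows from (E), using a truncated distance function. For (2), the Higson function $\min(1,d(\cdot,G))$ vanishes on $\nu X$, so $d(x,G)\to0$.

In the bounded type, for any sequence $(x_n)_{n\geq 1}$ the function $\sup_n(1-d(\cdot,x_n)/n)_+$ is Higson: for each $m$ it is $1/m$-Lipschitz off a finite set. If $E$ is not controlled, we can choose pairs $(x_n,x'_n)$, all in $E$ or all in $E^{-1}$, with $d(x_n,x'_m)>n$ for all $m,n$. This function then violates the hypothesis of (1). If $d(\cdot,G)$ is unbounded, choosing $d(x_n,G)>n$ shows that $\nu G\neq\nu X$.

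In both types, a map close to the identity is finite-to-one. ∎

Fix a continuous $h:\nu X\to\nu Y$. For each $b\in H(Y)$ choose $\Phi b\in H(X)$ equal to $b\circ h$ on $\nu X$. Modulo $c_0(X)$, the map $\Phi$ preserves constants, algebraic operations, lattice operations and inequalities.

**Lemma 2.2.** *A map $f:X\to Y$ is coarse and induces $h$ if and only if*

$$b\circ f-\Phi b\in c_0(X)\quad\text{for all }b\in H(Y).\tag{2.1}$$

*Such an $f$ is unique up to closeness, and $h(\nu B)=\nu(f(B))$ for all $B\subset X$. If $h$ is a homeomorphism, then $f$ is a coarse equivalence.*

*Proof.* For coarse $f$, (2.1) is the definition of $\nu f=h$. Conversely, assume (2.1). Indicators of points show that $f$ is finite-to-one. Each $b\circ f$ is Higson, so Lemma 2.1(1) shows that $f$ preserves controlled sets. The same lemma gives uniqueness.

A function $b\in H(Y)$ tends to $0$ on $f(B)$ exactly when $\Phi b$ tends to $0$ on $B$. So the same functions vanish on the closed sets $\nu(f(B))$ and $h(\nu B)$, and these sets are equal.

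If $h$ is a homeomorphism, then $\nu(f(X))=\nu Y$. By Lemma 2.1(2) there is a finite-to-one $g:Y\to X$ with $fg$ close to the identity. Then $(\Phi b)\circ g-b\in c_0(Y)$ for all $b$, so $g$ is coarse and induces $h^{-1}$. By uniqueness, $gf$ is close to the identity. ∎

This proves the uniqueness assertion and the necessity of $(*)$ in Theorem A.

Call a metric $\rho$ on $Y$ *admissible* if every bounded $\rho$-Lipschitz function is in $H(Y)$. A *$C$-lift on $G\subset X$* (for $\rho$) is a map $f:G\to Y$ such that

$$\limsup_{x\in G}|b(f(x))-\Phi b(x)|\le C$$

for every bounded $b$ that is $1$-Lipschitz for $\rho$. This is vacuous for finite $G$. If two sets carry $C$-lifts, so does their union. By (E), any two $C$-lifts $f,f'$ on $X$ satisfy

$$\limsup_x\rho(f(x),f'(x))\le6C.\tag{2.2}$$

We also need two classical lemmas [Di, Chapter VII]. Let $(\mu_i)$ be a uniformly bounded sequence of finitely additive real measures on $\mathcal P(\mathbb N)$.

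* **Rosenthal's lemma.** If all $\mu_i\geq0$ and $\varepsilon>0$, there is an infinite $I$ with $\mu_i(I\setminus\{i\})<\varepsilon$ for all $i\in I$.
* **Phillips's lemma.** If $\mu_i(I)\to0$ for every $I$, then $\sum_j|\mu_i(\{j\})|\to0$.

## 3. A local lifting lemma

A *tree system* is a family $(D_s)_{s\in2^{<\omega}}$ of pairwise disjoint finite sets. Its *branches* are the sets $D[z]=\bigcup_{s\subset z}D_s$, for $z\in2^\omega$.

The next lemma is essentially known [Ve, Fa1, DFV]. We include a proof because our homomorphisms need not send finite sets to finite sets. Step 1 follows Veličković, Step 2 is a measure argument going back to Fremlin, and Step 3 is the Fourier analysis of the linearity test [BCHKS].

**Lemma 3.1 (OCA).** *Let $Z,T$ be countable, and let $\theta:\mathcal P(Z)\to\mathcal P(T)$ preserve the Boolean operations modulo finite sets. For each tree system in $Z$ there are a cofinite subset $A$ of a branch and pairwise disjoint sets $T_y\subset T$, $y\in A$, such that $\theta a=^*\bigcup_{y\in a}T_y$ for all $a\subset A$.*

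*Proof.* Regard $Z$ and $T$ as subsets of $\mathbb N$, and identify $m$ with $\{0,\dots,m-1\}$.

**Step 1.** *Every tree system has a branch $B$ with Borel maps $F_k:\mathcal P(B)\to\mathcal P(T)$, $k\in\mathbb N$, such that each $a\subset B$ satisfies $F_k(a)=^*\theta a$ for some $k$.*

Consider the triples $(z,S,a)$ with $a\subset S\subset D[z]$, topologized by the coordinates $(z,S,a,\theta S,\theta a)$. Join $(z,S,a)$ to $(z',S',a')$ if

$$z\ne z',\qquad a\cap S'=a'\cap S,\qquad\theta a\cap\theta S'\ne\theta a'\cap\theta S.$$

The graph is open, since for $z\ne z'$ the set $D[z]\cap D[z']$ is finite and locally constant.

Suppose there is an uncountable clique, and let $c$ be the union of its third coordinates. Each member satisfies $c\cap S=a$, so $\theta c\cap\theta S$ and $\theta a$ agree off a finite set $K$. Two members have the same $K$, the same $\theta a\cap K$ and the same $\theta S\cap K$. They violate the third condition, a contradiction.

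So the triples form a union of independent sets $\mathcal X_k$. Take countable dense sets $\mathcal D_k\subset\mathcal X_k$, and fix $z$ occurring in none of them. Choose $0=m_0<m_1<\cdots$ with the following property. For $k\le i$ and $(z,S,a)\in\mathcal X_k$ there is $(z',S',a')\in\mathcal D_k$ such that

* $S',a',\theta S',\theta a'$ agree with $S,a,\theta S,\theta a$, respectively, below $m_i$;
* $D[z]\cap D[z']\subset m_{i+1}$.

This is possible because there are only finitely many patterns below $m_i$.

For $j=0,1$ let $S^j=D[z]\cap\bigcup_{i\equiv j\ (2)}[m_i,m_{i+1})$. Fix $S=S^j$, a number $k$, and $i\ge k$ of parity opposite to $j$. Suppose $(z,S,a),(z,S,b)\in\mathcal X_k$ and $a\cap m_i=b\cap m_i$. Take $(z',S',a')$ for $(z,S,a)$ as above. Then $S\cap S'\subset m_i$, so $b\cap S'=a\cap m_i=a'\cap S$. Independence gives $\theta b\cap\theta S'=\theta a'\cap\theta S$. Hence $\theta b\cap\theta S$ and $\theta a\cap\theta S$ agree below $m_i$.

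Thus $a\mapsto\theta a\cap\theta S$ is uniformly continuous on $\{a:(z,S,a)\in\mathcal X_k\}$, and extends to a Borel map $F^j_k$ on $\mathcal P(S^j)$. The countably many maps $a\mapsto F_k^0(a\cap S^0)\cup F_l^1(a\cap S^1)$ are as required.

**Step 2.** *On a cofinite subset $A$ of some branch there is a Borel map $F:\mathcal P(A)\to\mathcal P(T)$ with $F(a)=^*\theta a$ for $\mu$-a.e. $a$.* Here $\mu$ denotes the fair-coin measure.

Apply Step 1 to the tree system $E_t=\bigcup_{k\le|t|}D_{0^k1t}$. The resulting branch $E[w]$ is a disjoint union of sets $A_k$, where $A_k$ is cofinite in $D[0^k1w]$.

Try to choose recursively sets $b_k\subset A_k$ and compact sets $H_k\subset\prod_{i\ge k}\mathcal P(A_i)$ of positive measure, starting with the whole product $H_0$. At stage $k$, for $b\subset A_k$ and $c\subset\bigcup_{i>k}A_i$, put

$$R(b,c)=F_k(b_0\cup\dots\cup b_{k-1}\cup b\cup c)\cap\theta A_k.$$

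If for some $b$ the Borel set $\{c:(b,c)\in H_k,\ R(b,c)\ne^*\theta b\}$ has positive measure, let $b_k=b$, and let $H_{k+1}$ be a compact subset of it of positive measure.

If the recursion never stops, compactness gives $\bigcup_{i>k}b_i\in H_{k+1}$ for all $k$. Then $a=\bigcup_ib_i$ satisfies $F_k(a)\ne^*\theta a$ for all $k$, which is impossible. So it stops at some $k$. For every $b$ we then have $R(b,c)=^*\theta b$ for a.e. $c$ in the section $(H_k)_b$. The Borel set

$$\Gamma=\bigl\{(b,c)\in H_k:\ \mu\{c'\in(H_k)_b:R(b,c')=^*R(b,c)\}>0\bigr\}$$

therefore has positive measure, and $R(b,c)=^*\theta b$ on $\Gamma$.

Fix $c$ such that $B=\{b:(b,c)\in\Gamma\}$ has positive measure, and put $A=A_k$. For finite $t\subset A$ and $a\triangle t\in B$, we have $\theta a=^*R(a\triangle t,c)\triangle\theta t$. By the zero–one law these countably many translates of $B$ cover a conull set. This gives $F$.

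**Step 3.** Identify sets with their $\mathbb F_2$-valued indicators, and put $g_x(a)=(-1)^{F(a)(x)}$ for $x\in T$. For a.e. $(a,b)$ we have $g_x(a)g_x(b)g_x(a+b)=1$ for almost all $x$. By bounded convergence,

$$\sum_s\widehat{g_x}(s)^3=\iint g_x(a)g_x(b)g_x(a+b)\,d\mu\,d\mu\longrightarrow1\quad(x\to\infty),$$

where $s$ ranges over finite subsets of $A$. As $\sum_s\widehat{g_x}(s)^2=1$, there are sets $s_x$ with $\widehat{g_x}(s_x)\to1$. So $F(a)(x)$ equals $\ell_x(a):=\sum_{y\in s_x}a(y)$ off a set of measure $o(1)$.

Now fix *any* $a\subset A$. By bounded convergence, $(\theta a)(x)=F(a+b)(x)+F(b)(x)$ for all $b$ outside a set of measure $o(1)$. Hence $(\theta a)(x)=\ell_x(a)$ for almost all $x$.

It follows that the bilinear form $\ell_x(a\cap b)-\ell_x(a)\ell_x(b)$ vanishes off a set of measure $o(1)$. If $|s_x|\ge2$, this form is nonzero, and so is nonzero on a set of measure at least $1/4$. Thus $|s_x|\le1$ for almost all $x$. Put $T_y=\{x:s_x=\{y\}\}$. ∎

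## 4. Uniformization over separated sets

Fix an admissible metric $\rho$ on $Y$. A set is *$r$-separated* if its distinct points have distance greater than $r$. We often use that a closed ball of radius $r$ contains at most one point of a $2r$-separated set. Put

$$\gamma_a=(1-\rho(\cdot,a))_+\quad(a\subset Y),\qquad\gamma_\emptyset=0,\qquad\gamma_y=\gamma_{\{y\}}.$$

**Proposition 4.1 (OCA).** *There are sets $X_y\subset X$, $y\in Y$, with the following property. Call $a\subset Y$ good if*

$$\{\Phi\gamma_a>3/4\}\subset^*\bigcup_{y\in a}X_y\subset^*\{\Phi\gamma_a>1/4\}.$$

*Then every singleton is good, and every infinite $16$-separated set has an infinite good subset.*

If there is no infinite $16$-separated set, take $X_y=\{\Phi\gamma_y>1/2\}$. No axiom is needed in this case. For the rest of the section, assume that such a set exists.

Call a $4$-separated set $a$ *tame* if there are functions $\varphi_a(y):X\to[0,1]$, $y\in a$, with pairwise disjoint supports, such that

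$$\Phi\gamma_c-\sum_{y\in c}\varphi_a(y)\in c_0(X)\quad\text{for every }c\subset a.\tag{4.1}$$

Fix such functions for each tame $a$.

**Lemma 4.2.** *If a tree system has $4$-separated union $Z$, then some branch has a tame cofinite subset.*

*Proof.* For $a\subset Z$ put $u_a=(2-\rho(\cdot,a))_+$. For disjoint $a,c$ we have $u_au_c=0$ and $u_{a\cup c}=u_a+u_c$. Let $T=\{\Phi u_Z>1\}$. On $T$, the function $\Phi u_a/\Phi u_Z$ is idempotent modulo $c_0$, so it agrees modulo $c_0$ with the indicator of a set $\theta a$. The map $\theta$ preserves Boolean operations modulo finite sets.

Let $g=\min(1,(\Phi u_Z-1)_+)$. Since $\gamma_a=(u_a-1)_+\le(u_Z-1)_+$, we have $\Phi\gamma_a-g1_{\theta a}\in c_0(X)$. Apply Lemma 3.1 and use the functions $g1_{T_y}$. ∎

**Lemma 4.3.** *If $a,c$ are tame, then $\|\varphi_a(y)-\varphi_c(y)\|_\infty\to0$ along $a\cap c$.*

*Proof.* Put $\delta_y=\varphi_a(y)-\varphi_c(y)$. By (4.1), every subsum of $\sum_y\delta_y$ lies in $c_0(X)$. Each $x$ lies in the support of at most two $\delta_y$.

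If $\|\delta_y\|_\infty>\eta>0$ for infinitely many $y$, we can therefore choose recursively distinct $y_k$ and distinct $x_k$ with

$$|\delta_{y_k}(x_k)|>\eta,\qquad\sum_{l<k}|\delta_{y_l}(x_k)|<\eta/2,\qquad\delta_{y_k}(x_l)=0\ \ (l<k).$$

Then $\sum_k\delta_{y_k}\notin c_0(X)$, a contradiction. ∎

Put $\varepsilon=1/100$. Choose a countable norm-dense subset $V_y$ of the coset $\Phi\gamma_y+c_0(X)$. For tame $a$ and $y\in a$, choose $\psi_a(y)\in V_y$ within $\varepsilon$ of $\varphi_a(y)$. For tame $a,c$,

$$\|\psi_a(y)-\psi_c(y)\|\le3\varepsilon\quad\text{for almost all }y\in a\cap c.\tag{4.2}$$

A *conflict* of $a$ and $c$ is a point of $a\cap c$ at which this norm exceeds $6\varepsilon$. Let $P$ be the family of tame $8$-separated sets.

The next lemma adapts the partial selector dichotomy of [DFV, Proposition 3.7]. The coding in its proof comes from [Mo, DFV].

**Lemma 4.4.** *$P$ is a countable union of subfamilies, in each of which the number of conflicts between two members is bounded.*

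*Proof.* A *pattern* is a finite partial function $\sigma$ on $Y$ with $\sigma(y)\in V_y$. Let $\Sigma$ be the countable set of pairs $(\sigma,\tau)$ of patterns with a common nonempty $8$-separated domain, on which $\|\sigma(y)-\tau(y)\|>6\varepsilon$ everywhere. Fix an injection $i:\Sigma^{<\omega}\to\mathbb N$. Give $P$ the topology obtained by regarding $\psi_a$ as a subset of the countable set $\bigcup_y\{y\}\times V_y$.

Join $(w,a)$ and $(w',a')$ in $\Sigma^\omega\times P$ if $w\ne w'$ and the following holds. If $s$ is the longest common initial segment of $w,w'$, then their next letters have the form $(\sigma,\tau)$ and $(\tau,\sigma)$, where

$$\sigma\subset\psi_a,\qquad\tau\subset\psi_{a'},\qquad|\operatorname{dom}\sigma|\ge2^{i(s)+1}.$$

This is an open graph.

Suppose $\mathcal H$ is an uncountable clique. Its first coordinates are distinct. Every uncountable subset of $\Sigma^\omega$ has arbitrarily long splitting nodes. List the nodes at which members of $\mathcal H$ split as $s_0,s_1,\dots$, in increasing order of $i$.

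Any two different letters following $s_j$ in $\mathcal H$ are reverses of each other. So there are exactly two, say $(\sigma_j,\tau_j)$ and $(\tau_j,\sigma_j)$, and $|\operatorname{dom}\sigma_j|\ge2^{j+1}$.

Choose pairwise disjoint sets $O_j\subset\operatorname{dom}\sigma_j$ of size $2^j$ with $4$-separated union. This is possible recursively, since each of the $2^j-1$ earlier points excludes at most one point of $\operatorname{dom}\sigma_j$. Use the singletons of $O_j$ as level $j$ of a tree system. Lemma 4.2 gives points $y_j\in O_j$ and a tame set $c$ containing almost all of them.

By (4.2), each $(w,a)\in\mathcal H$ has an $m$ such that $\psi_c(y_j)$ is defined and within $3\varepsilon$ of $\psi_a(y_j)$ whenever $j\ge m$ and $y_j\in a$. Uncountably many members share the same $m$, and two of these split at some $s_j$ with $j\ge m$. Then $\|\sigma_j(y_j)-\tau_j(y_j)\|\le6\varepsilon$, a contradiction.

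By OCA, $\Sigma^\omega\times P$ is a union of independent sets $\mathcal X_k$. Let $P_{k,s}$ consist of those $a$ for which $\{w:(w,a)\in\mathcal X_k\}$ is dense in the cylinder of $s$. By Baire's theorem these families cover $P$.

Suppose $a,a'\in P_{k,s}$ have at least $2^{i(s)+1}$ conflicts. Let $\sigma,\tau$ be the restrictions of $\psi_a,\psi_{a'}$ to the conflict set. Choose $w$ extending $s^\frown(\sigma,\tau)$ and $w'$ extending $s^\frown(\tau,\sigma)$ with $(w,a),(w',a')\in\mathcal X_k$. These two points are joined, a contradiction. ∎

*Proof of Proposition 4.1.* Call $Q\subset P$ *big* if, for every sequence $(I_k)$ of infinite $16$-separated sets, some $a\in Q$ has infinite intersection with every $I_k$. The families that are not big form a $\sigma$-ideal.

The family $P$ is big. Indeed, given $(I_k)$, choose points one at a time to build a tree system with $8$-separated union in which $D_s$ meets $I_k$ for all $k\le|s|$. Each earlier point excludes at most one point of $I_k$. Now apply Lemma 4.2.

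By Lemma 4.4 there is a big $P'\subset P$ with a bound on the number of conflicts. For a pattern $\sigma$ put $P'[\sigma]=\{a\in P':\sigma\subset\psi_a\}$. After deleting the countably many families $P'[\sigma]$ that are not big, we may assume that every nonempty $P'[\sigma]$ is big.

We now use a version of "Biba's trick" [DFV, Fa2]. Choose $a_0,a_1\in P'$ whose conflict set $D$ has the largest possible size, and put $Q_j=P'[\psi_{a_j}|_D]$. Both families are big. By maximality, a member of $Q_0$ and a member of $Q_1$ have no conflict outside $D$.

For $y\in\bigcup Q_1$, let $\alpha(y)=\psi_a(y)$ for some $a\in Q_1$ containing $y$. For other $y$, choose any $\alpha(y)\in V_y$. We claim that for each tame $16$-separated $c$,

$$\|\alpha(y)-\psi_c(y)\|\le9\varepsilon\quad\text{for almost all }y\in c.\tag{4.3}$$

Suppose the exceptional set $I$ is infinite. Since $Q_1$ is big, $I'=I\cap\bigcup Q_1$ is infinite. Since $Q_0$ is big, some $a\in Q_0$ meets $I'$ in an infinite set. For almost all $y\in a\cap I'$ we have $\|\alpha(y)-\psi_a(y)\|\le6\varepsilon$ and $\|\psi_a(y)-\psi_c(y)\|\le3\varepsilon$. This contradicts the definition of $I$.

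Put $X_y=\{x:\alpha(y)(x)>1/2\}$. Singletons are good, since $\alpha(y)-\Phi\gamma_y\in c_0(X)$. By Lemma 4.2, an infinite $16$-separated set has an infinite tame subset $c$. By (4.3), $\|\alpha(y)-\varphi_c(y)\|\le1/10$ for all $y$ in a cofinite subset $a$ of $c$. By (4.1) and the disjointness of supports, $a$ is good. ∎

## 5. Approximate lifts

This section uses OCA only through Proposition 4.1.

**Proposition 5.1.** *For each admissible $\rho$ there is a set $G\subset X$ carrying a $50$-lift such that the inclusion*

$$h^{-1}\{p\in\nu Y:\gamma_a(p)>3/4\}\subset\nu G\tag{5.1}$$

*holds for every singleton $a$, and for some infinite subset $a$ of each infinite $16$-separated set.*

*Proof.* Take the sets $X_y$ from Proposition 4.1. Throughout, $b$ denotes a bounded $1$-Lipschitz function.

**Claim 1.** *If $x_k\in X_{y_k}$, the $x_k$ are distinct, and $\rho(y_k,y_l)>16$ for $k\ne l$, then $\limsup_k|b(y_k)-\Phi b(x_k)|\le1$.*

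Otherwise, after passing to a subsequence, there are $\eta>0$ and $t\in\mathbb R$ such that the differences all exceed $1+3\eta$, all $|b(y_k)-t|\le\eta$, and $a=\{y_k:k\in\mathbb N\}$ is good. On $Y$ we have

$$(|b-t|-1-\eta)_+\,\gamma_a=0.$$

By goodness, $\Phi\gamma_a(x_k)>1/4$ for almost all $k$. Applying $\Phi$ gives $\limsup_k|\Phi b(x_k)-t|\le1+\eta$, a contradiction. This proves Claim 1.

For $z\in Y$ put $\rho_z=\min(\rho(\cdot,z),100)$ and

$$W_z=\{x:\Phi\rho_z(x)>20\}\cap\bigcup_{\rho(y,z)\le16}X_y.$$

Call $z$ *bad* if $W_z$ is infinite.

**Claim 2.** *There is no infinite $48$-separated set of bad points.*

Suppose $z_0,z_1,\dots$ enumerate such a set. Choose $p_i\in h(\nu W_{z_i})$, so that $\rho_{z_i}(p_i)\ge20$. For $I\subset\mathbb N$ put

$$v_I=\bigl(20-\rho(\cdot,\{z_i:i\in I\})\bigr)_+.$$

By separation, the set functions $\mu_i(I)=v_I(p_i)$ are finitely additive. They take values in $[0,20]$, and $\mu_i(\{i\})=0$. Rosenthal's lemma gives an infinite $I$ with $v_I(p_i)<1$ for all $i\in I$.

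We can therefore choose distinct $x_i\in W_{z_i}$, $i\in I$, with $\Phi v_I(x_i)<1$. Choose $y_i$ with $x_i\in X_{y_i}$ and $\rho(y_i,z_i)\le16$. The $y_i$ have mutual distances greater than $16$, and $v_I(y_i)\ge4$. This contradicts Claim 1 for $b=v_I$, and proves Claim 2.

Let $F$ be a maximal $48$-separated set of bad points. It is finite, and $Y'=\{y:\rho(y,F)>48\}$ contains no bad point. Put

$$G_1=\bigcup_{y\in Y'}X_y,\qquad G_2=\bigcup_{z\in F}\{\Phi\rho_z<50\},\qquad G=G_1\cup G_2.$$

Since $\min(|b-b(z)|,100)\le\rho_z$, for $0\le C<100$ we have:

$$\text{the constant map }z\text{ is a }C\text{-lift on }\{\Phi\rho_z\le C\}.\tag{5.2}$$

So $G_2$ carries a $50$-lift.

For $x\in G_1$ choose $f(x)\in Y'$ with $x\in X_{f(x)}$. We show that $f$ is a $36$-lift. By Ramsey's theorem, it suffices to check this along sequences of distinct points $x_k$ whose images have mutual distances either all greater than $16$ or all at most $16$. The first case is Claim 1. In the second case, $z=f(x_0)$ is not bad, so $\Phi\rho_z(x_k)\le20$ for almost all $k$. Then (5.2) gives the bound $20+16$. Hence $G$ carries a $50$-lift.

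If $a\subset Y'$ is good, then (5.1) holds with $G_1$ in place of $G$. If $a\cap Y'=\emptyset$ and $\gamma_a(p)>0$, then $\rho_z(p)\le49$ for some $z\in F$, so (5.1) holds with $G_2$. Every singleton is of one of these two kinds, and every infinite $16$-separated set has an infinite subset of one of them. ∎

An infinite set may be too spread out to lie in a small ball and still have no infinite $16$-separated subset. Using two scales covers this case.

**Proposition 5.2.** *If $h$ satisfies $(*)$, then for every admissible $\rho$ and every $\varepsilon>0$ there is an $\varepsilon$-lift on $X$.*

*Proof.* Apply Proposition 5.1 to $\rho$ and to $\rho/100$, and let $G$ be the union of the two resulting sets. It carries a $5000$-lift for $\rho$.

Every infinite $S\subset Y$ has an infinite subset $S'$ with $h^{-1}(\nu S')\subset\nu G$. If $S$ has an infinite $16$-separated subset, this follows from (5.1) for $\rho$, since $\gamma_a=1$ on $\nu a$. Otherwise, some infinite $S'\subset S$ lies within distance $16$ of a point $y$. Then $(1-\rho(\cdot,y)/100)_+\ge0.84$ on $\nu S'$, and (5.1) for $\rho/100$ applies.

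So the image of the open set $\nu X\setminus\nu G$ contains no $\nu S$ with $S$ infinite. By $(*)$, $\nu G=\nu X$. Composing the lift with the map from Lemma 2.1(2) gives a $5000$-lift on $X$. Finally, apply this conclusion to the metric $5000\rho/\varepsilon$. ∎

## 6. Exact lifts

Theorem A now follows from Proposition 5.2 and the next two lemmas.

**Lemma 6.1 (ZFC).** *If $Y$ is of $C_0$ type and $X$ carries an $\varepsilon$-lift for the metric $d$ of $Y$ for every $\varepsilon>0$, then $h$ is induced.*

*Proof.* Let $f_k$ be a $2^{-k}$-lift. By (2.2) there are increasing finite sets $K_k$ with union $X$ such that $d(f_k,f_{k+1})\le7\cdot2^{-k}$ off $K_k$. Put $f=f_k$ on $K_{k+1}\setminus K_k$, and $f=f_0$ on $K_0$. Then $d(f,f_k)\le14\cdot2^{-k}$ off $K_k$, so $f$ is a $0$-lift. Density of the Lipschitz functions gives (2.1). ∎

**Lemma 6.2 (OCA).** *If $Y$ is of bounded type and $X$ carries a $1$-lift for every admissible metric, then $h$ is induced.*

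*Proof.* A *scale* is a $1$-Lipschitz function $q:Y\to[1,\infty)$ tending to infinity. Every $q_0:Y\to[1,\infty)$ tending to infinity dominates a scale, namely $\inf_{y'}(q_0(y')+d(\cdot,y'))$.

Any $\aleph_1$ scales have a common $\le^*$-lower bound that is a scale. To see this, enumerate $Y=\{y_i\}$. Choose an increasing function $n$ that eventually dominates each of the functions $k\mapsto\max(\{0\}\cup\{i:q(y_i)\le k\})$. Then take a scale below $q_0(y_i)=\max(\{1\}\cup\{k:n(k)<i\})$.

For a scale $q$, consider the distance ratio metric

$$\rho_q(y,y')=\log\Bigl(1+\frac{d(y,y')}{\min(q(y),q(y'))}\Bigr).$$

It is a metric: the inequality $q(y')\le q(y)+d(y,y')$ gives the triangle inequality for $\log(1+d(y,y')/q(y))$, and $\rho_q$ is the maximum of this function and its transpose. It has finite balls, and it is admissible since $q\to\infty$.

Choose a $1$-lift $f_q$ for $\rho_q$. Testing with the finitely supported functions $(2-\rho_q(\cdot,y))_+$ shows that $f_q$ is finite-to-one. Put

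$$B_q(x)=\{y:\rho_q(y,f_q(x))\le7\}.$$

This finite set has $d$-diameter at most $2e^7q(f_q(x))$.

Suppose $q'\le^*q$. A bounded function that is $1$-Lipschitz for $\rho_q$ is $1$-Lipschitz for $\rho_{q'}$ off a finite set. By Lipschitz extension, it becomes so everywhere after a finite modification. Thus $f_{q'}$ is also a $1$-lift for $\rho_q$, and (2.2) gives

$$f_{q'}(x)\in B_q(x)\quad\text{for almost all }x.\tag{6.1}$$

Join two scales $q,q'$ if $B_q(x)\cap B_{q'}(x)=\emptyset$ for some $x$. This graph is open in the separable metrizable topology given by the real coordinates $q(y)$ and the discrete coordinates $B_q(x)$.

Given $\aleph_1$ scales, take a common lower bound $q'$. Two of them have the same finite exceptional set in (6.1), and the same sets $B_q(x)$ for $x$ in that exceptional set. These two are not joined. So there is no uncountable clique.

By OCA the scales form a countable union of independent sets. Since countably many scales have a lower bound, one of these sets, $Q$, contains a $\le^*$-lower bound for each scale.

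For each $x$, choose $q_x\in Q$ such that $\operatorname{diam}B_{q_x}(x)$ is within $1$ of the infimum over $Q$, and choose $f(x)\in B_{q_x}(x)$. For $q\in Q$ the sets $B_q(x)$ and $B_{q_x}(x)$ meet. Hence

$$d(f(x),f_q(x))\le(4e^7+1)\,q(f_q(x))\qquad(q\in Q,\ x\in X).\tag{6.2}$$

We verify (2.1). Let $b\in H(Y)$ with $|b|\le1$, and let $\varepsilon>0$. Since $b$ is Higson, the function

$$r(y)=\inf\{d(y,y'):|b(y)-b(y')|>\varepsilon\}\in(0,\infty]$$

tends to infinity. Choose $q\in Q$ with $\max(4e^7+1,e^{2/\varepsilon})\,q<r$ off a finite set $K$. By (6.2), $|b\circ f-b\circ f_q|\le\varepsilon$ at almost all points.

If $y\notin K$ and $|b(y)-b(y')|>\varepsilon$, then $\varepsilon\rho_q(y,y')>2$. So the bounded function

$$b'(y)=\inf_{y'}\bigl(b(y')+\varepsilon\rho_q(y,y')\bigr),$$

which is $\varepsilon$-Lipschitz for $\rho_q$, satisfies $b-\varepsilon\le b'\le b$ off $K$. Since $f_q$ is a finite-to-one $1$-lift, comparison with $b'$ gives $\limsup|b\circ f_q-\Phi b|\le3\varepsilon$. Therefore $\limsup|b\circ f-\Phi b|\le4\varepsilon$. As $\varepsilon$ was arbitrary, (2.1) holds. ∎

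This completes the proof of **Theorem A**.

Every nonempty open subset of $\nu Y$ contains some $\nu S$ with $S$ infinite, so open maps satisfy $(*)$. With Lemma 2.2 this proves **Corollary B**. (Nonempty compact spaces, excluded so far, have empty corona and are all coarsely equivalent.)

## 7. Proof of Theorem C

Replacing $d$ by $\min(d,1)$, we assume that all metrics of $C_0$ type are bounded by $1$.

**Part (1).** If $Y$ is totally bounded, then $\nu Y=\partial Y$ and $(*)$ is automatic. No multiple of $d$ has an infinite $16$-separated set. So Proposition 4.1 holds in ZFC for these metrics, and Proposition 5.2 and Lemma 6.1 apply.

If $Y$ is not totally bounded, take an infinite $r$-separated set $Z$, with $r>0$, and a point $p\in\nu Z$. Then $p\notin\partial Y$. If the constant map $p$ were induced, Lemma 2.2 would give an infinite $S$ with $\nu S=\{p\}$. Such an $S$ has no infinite separated subset, since that would give at least two corona points. So $S$ contains a Cauchy sequence of distinct points. This forces $p\in\partial Y$, a contradiction.

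For the remaining parts, $X$ and $Y$ are both of $C_0$ type.

**Lemma 7.1.** *For each $\varepsilon>0$ there is $\delta>0$ such that, for every $1$-Lipschitz $b$ on $Y$, there is a finite $K\subset X$ with*

$$|\Phi b(x)-\Phi b(x')|\le\varepsilon\qquad(x,x'\notin K,\ d(x,x')\le3\delta).$$

*Proof.* Suppose not. For each $k$, take an ultrafilter limit of offending pairs at distance at most $1/k$, and apply $h$. This gives $1$-Lipschitz functions $b_k$ and points $p_k,p'_k\in\nu Y$ with $|b_k(p_k)-b_k(p_k')|\ge\varepsilon$. Since each $\Phi b$ is uniformly continuous,

$$b(p_k)-b(p'_k)\to0\quad\text{for every }b\in H(Y).\tag{7.1}$$

Let $p$ be a cluster point of $(p_k)$, and put $\eta=\varepsilon/8$. Replace $b_k$ by the positive or the negative part of $b_k-b_k(p)$, so that

$$0\le b_k\le1,\qquad b_k(p)=0,\qquad|b_k(p_k)-b_k(p_k')|\ge4\eta.$$

Using (7.1), pass to a subsequence with $b_j(p_k),b_j(p'_k)<\eta$ for $j<k$. With the empty maximum taken as $0$, put

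$$v_k=\min\Bigl\{(b_k-2\eta)_+,\ \bigl(2-\eta^{-1}\max_{j<k}b_j\bigr)_+\Bigr\}.$$

These functions have disjoint supports and a common Lipschitz constant, and $|v_k(p_k)-v_k(p'_k)|\ge2\eta$. Each $v_I=\sum_{j\in I}v_j=\sup_{j\in I}v_j$ is therefore bounded and Lipschitz. The measures $\mu_k(I)=v_I(p_k)-v_I(p'_k)$ tend to $0$ on each $I$ by (7.1), while $|\mu_k(\{k\})|\ge2\eta$. This contradicts Phillips's lemma. ∎

**Part (2).** Fix $\varepsilon>0$ and take $\delta$ from Lemma 7.1. Enumerate $Y=\{y_i\}$, and put $E_i=\{x:\Phi(d(\cdot,y_i))(x)<\varepsilon\}$. The constant map $y_i$ is an $\varepsilon$-lift on $E_i$. The set $\bigcup_i\nu E_i$ contains $h^{-1}(\partial Y)$, so it is dense. For infinite $B\subset X$ it therefore meets the nonempty open subset of $\nu X$ on which $d(\cdot,B)<\delta$. Thus:

$$\text{the }\delta\text{-neighbourhood of any infinite set meets some }E_i\text{ in an infinite set.}\tag{7.2}$$

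Let $X'$ be the set of $x$ whose closed $2\delta$-ball is infinite. For $x\in X'$, (7.2) gives an $i$ such that the $3\delta$-ball about $x$ contains infinitely many points of $E_i$. Put $f(x)=y_i$. Apply Lemma 7.1 with $x'$ tending to infinity through these points. It shows that $f$ is a $2\varepsilon$-lift on $X'$.

There is a $k$ such that almost every $x\notin X'$ is within $\delta$ of a point $x'\in E_0\cup\dots\cup E_k$. Otherwise we could choose distinct $x_n\notin X'$ whose $\delta$-balls miss $E_0,\dots,E_n$. These balls are finite, so this would contradict (7.2).

The assignment $x\mapsto x'$ is finite-to-one, because the $2\delta$-ball about each $x\notin X'$ is finite. Put $f(x)=y_i$, where $i\le k$ and $x'\in E_i$, and define $f$ arbitrarily at the finitely many remaining points. By Lemma 7.1, $f$ is a $2\varepsilon$-lift on $X\setminus X'$.

So $X$ carries a $2\varepsilon$-lift for every $\varepsilon$, and Lemma 6.1 applies.

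**Part (3).** If $d(y,\partial Y)\to0$, every bounded uniformly continuous function that vanishes on $\partial Y$ lies in $c_0(Y)$. So $\partial Y$ is dense in $\nu Y$. Apply part (2) and Lemma 2.2. ∎

## 8. Proof of Theorem D

For $n\ge1$ put $m_n=2^{n!}$ and $C_n=\{1,\dots,m_n\}^{\mathbb N}$. Give two distinct points of $C_n$ the distance $2^{-j}$, where $j\ge0$ is the first coordinate at which they differ. For an infinite set $S$ of positive integers let $X_S=\bigsqcup_{n\in S}C_n$, with distance $1+|n-n'|$ between points of different components $C_n,C_{n'}$. This is a proper metric space, and we give it the $C_0$ structure. A *$k$-cell* is a subset of some $C_n$ obtained by fixing the first $k$ coordinates.

**Coarse equivalence of $X_S$ and $X_{S'}$ implies $S=^*S'$.** Let $f:X_S\to X_{S'}$ be a coarse equivalence with coarse inverse $g$. Coarse maps are uniformly continuous at infinity [MY, Proposition 3.3]. So for each $j$ there is $k(j)$ such that, outside finitely many components, $f$ and $g$ map each $k(j)$-cell into a $j$-cell. Put $k=k(0)$ and $l=k(k+1)$.

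Let $n\in S$ be large, let $x\in C_n$, and suppose $f(x)\in C_{n'}$. By properness, $n'$ is also large. The $k$-cell of $x$ contains $m_n$ points lying in distinct $(k+1)$-cells, and $f$ maps them into $C_{n'}$. Since $gf$ is close to the identity, it keeps each of these points in its $(k+1)$-cell. Their images under $f$ therefore lie in distinct $l$-cells, and $m_n\le m_{n'}^{\,l}$.

As $g(f(x))\in C_n$, the same argument gives $m_{n'}\le m_n^{\,l}$. Hence $1/l\le n!/n'!\le l$, which forces $n=n'$ for large $n$. Thus $S\subset^*S'$, and by symmetry $S=^*S'$.

**Under CH many of the coronas are homeomorphic.** We use Ghasemi's subsequence argument [Gh]. Let $M_n$ be the Boolean algebra of clopen subsets of $C_n$, with a predicate $P_k$ for the unions of $k$-cells, for each $k$. Let $M_S=\prod_{n\in S}M_n/\mathrm{Fin}$.

Every bounded uniformly continuous function on $X_S$ is a uniform limit of functions that take finitely many values and are constant on $k$-cells for some $k$. Therefore $\nu X_S$ is the Stone space of the Boolean algebra $\bigcup_kP_k^{M_S}$.

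The language is countable. So there is an infinite $S_0$ along which the truth value of every sentence in $M_n$ is eventually constant. By the Feferman–Vaught theorem [CK, §6.3], the structures $M_S$, for infinite $S\subset S_0$, are elementarily equivalent. Reduced products over $\mathrm{Fin}$ in a countable language are $\aleph_1$-saturated [JO], and these have cardinality $2^{\aleph_0}$. Under CH they are therefore isomorphic, so the coronas $\nu X_S$ are homeomorphic.

Letting $S$ range over an almost disjoint family of $2^{\aleph_0}$ infinite subsets of $S_0$ completes the proof. ∎
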